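\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\cb}{\mathfrak{b}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Spectral curves and algebraic tori of\\ constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Spheres and cylinders are expected to be the only algebraic surfaces of nonzero constant mean curvature in euclidean space. We show that the analogous statement is false in the three-sphere, and classify the algebraic surfaces of constant mean curvature there that have a continuous symmetry. Apart from round spheres, product tori and Lawson's ruled minimal surfaces, they form an infinite family of immersed tori, labelled by two coprime integers and a rational number. We also prove that no torus of spectral genus two is algebraic, either in the three-sphere or in euclidean space. One of the new algebraic tori is exhibited as an explicit octic.
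\end{abstract}

\section{Introduction}

Surfaces of constant mean curvature (CMC) are the critical points of area under a volume constraint. We shall mostly consider them in the unit sphere
\[
S^3=\{(z_1,z_2)\in\bc^2:|z_1|^2+|z_2|^2=1\},
\]
writing $H$ for the average of the principal curvatures. A connected immersed surface is called \emph{algebraic} if it lies in the zero set of a real polynomial that does not vanish identically on the ambient space. Self-intersections are allowed. Since CMC surfaces are real analytic, algebraicity can be tested on any open piece.

The study of algebraic minimal hypersurfaces of spheres goes back to Hsiang~\cite{Hsi}. In $S^3$, Lawson~\cite{Law} found the ruled minimal tori and Klein bottles
\begin{equation}\label{lawson}
\tau_{p,q}:\qquad \im\left(z_1^{\,q}\bar z_2^{\,p}\right)=0,
\end{equation}
where $p\ge q\ge1$ are coprime. The cubic case was classified by Perdomo~\cite{Per3} (see also~\cite{Wan}). More recently, L.~Heller and S.~Heller~\cite{HelHel} proved that Lawson's embedded surfaces $\xi_{k,l}$ of genus greater than one are not algebraic.

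When $H\neq0$, the evidence has pointed towards rigidity. Perdomo~\cite{PerCMC} suggested that spheres and circular cylinders may be the only algebraic examples in $\br^3$, and proved this in degree at most three. Barbosa and do Carmo~\cite{BarCar} proved it for regular algebraic surfaces of any degree. The corresponding examples in $S^3$ are the round spheres and the product tori $|z_1|^2={\rm const}$, and we know of no other in the literature. There is no shortage of candidates: every CMC torus is described by a hyperelliptic spectral curve~\cite{PinSte,Hit,Bob}, and those with a continuous symmetry form one-parameter families, which were classified by Kilian, Schmidt and Schmitt~\cite{KSS}. This description is by abelian integrals, however, and does not say which of the tori satisfy a polynomial equation.

It is therefore natural to ask whether round spheres and product tori are the only algebraic surfaces in $S^3$ with constant $H\ne0$. In this paper we show that they are not. For all coprime integers $p>q\ge1$ and every rational number $r$ with $0<r<p-q$, we obtain an algebraic CMC torus $M_{p,q,r}$. For instance, $M_{3,1,1}$ lies on the octic
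\begin{equation}\label{octic}
4096\left(\re z_1\bar z_2^{\,3}\right)^2=\left(8|z_1|^2+1\right)^3\left(35-12\sqrt6-8|z_1|^2\right)
\end{equation}
and has $H^2=(3+8\sqrt6)/45$. The mean curvatures of these tori are dense in $]0,\infty[$. Together with the classical examples, they exhaust the algebraic CMC surfaces in $S^3$ with a continuous symmetry (Theorem~\ref{th:main}). We then prove that no CMC torus of spectral genus two in $S^3$ or $\br^3$ is algebraic (Theorem~\ref{th:two}); this applies in particular to Wente's tori~\cite{Wen}. The algebraic tori of spectral genus at most two are thus completely determined. We do not decide whether there are others of higher spectral genus.

Our method comes from the work of Norbury and Rom\~ao~\cite{NorRom} on hyperbolic monopoles, which in turn builds on~\cite{ErcSin}. They use the reciprocity law for differentials of the first and third kinds to turn the triviality of a line bundle into a relation among periods. They then separate real and imaginary parts, and solve the relation on an elliptic curve in terms of the monopole mass. We shall see that algebraicity of a CMC surface is a condition of the same type, in which $r$ takes the place of the mass.

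\section{Spectral curves of CMC tori}\label{sec:spec}

We first recall the description of CMC tori from~\cite{PinSte,Hit,Bob}; see also~\cite{HKS}. It will be needed only in section~\ref{sec:two}.

A CMC torus in $S^3={\rm SU}(2)$ or $\br^3=\mathfrak{su}(2)$ has a doubly periodic conformal parametrisation $f(w)$, $w\in\bc$, whose Hopf differential is a nonzero constant multiple of ${\rm d}w^2$. The metric is a constant multiple of $e^{2u}|{\rm d}w|^2$. With suitable normalisations, the system ${\rm d}\Psi={\cal A}\Psi$, $\Psi(0)=1$, is integrable for every $\lambda\in\bc^*$, where
\[
{\cal A}(\lambda)=\begin{pmatrix}
\frac12(u_{\bar w}{\rm d}\bar w-u_w{\rm d}w)&\lambda^{-1}e^u{\rm d}w-e^{-u}{\rm d}\bar w\\[2pt]
e^{-u}{\rm d}w-\lambda e^u{\rm d}\bar w&\frac12(u_w{\rm d}w-u_{\bar w}{\rm d}\bar w)
\end{pmatrix}.
\]
The facts we shall use are the following.
\begin{enumerate}
\item In $S^3$, up to isometry, $f=\Psi(\lambda_1)^{-1}\Psi(\lambda_2)$ for two distinct points $\lambda_1,\lambda_2$ of the unit circle. In $\br^3$, up to similarity, $f=\Psi^{-1}\partial_\vartheta\Psi$, evaluated at one point $\lambda_1$ of the unit circle $\lambda=e^{i\vartheta}$.
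\item For some $g\ge0$, the equation ${\rm d}\xi=[{\cal A},\xi]$ has a solution
\[
\xi=\begin{pmatrix}\alpha&\lambda^{-1}\beta\\ \gamma&-\alpha\end{pmatrix},
\]
where $\beta,\gamma$ are polynomials in $\lambda$ of degree $g$ and $\alpha$ is one of degree less than $g$. The polynomial $P(\lambda)=\lambda\alpha^2+\beta\gamma$ is independent of $w$, has degree $2g$, and $P(0)\neq0$.
\item When $g$ is least possible, $\xi$ does not vanish for any $\lambda\in\bc^*$, and it can be scaled so that $\lambda^{-g}P(\lambda)>0$ on the unit circle.
\end{enumerate}
This least $g$ is the \emph{spectral genus}, and the \emph{spectral curve} is
\[
\Sigma:\qquad y^2=\lambda P(\lambda).
\]
If $g\le1$, then $u$ is invariant under translations in one direction. These preserve both fundamental forms, so the torus is invariant under a one-parameter group of isometries.

We call a germ of analytic function on the surface \emph{algebraic} if it is algebraic over the field generated over $\bc$ by the components of $f$. For an algebraic surface, this field has transcendence degree two.

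\begin{lemma}\label{lem:alg}
Suppose that the torus is algebraic. Then $e^u$ and all derivatives of $u$ are algebraic. So are the entries of $\Psi(\lambda_1)$ and $\Psi(\lambda_2)$ in the case of $S^3$, and those of $\Psi(\lambda_1)$ and $\partial_\vartheta\Psi(\lambda_1)$ in the case of $\br^3$.
\end{lemma}
\begin{proof}
Use two ambient coordinates as local coordinates on the surface. The two fundamental forms then have algebraic coefficients, and so do the Hopf differential and its conjugate. It follows that ${\rm d}w$ and ${\rm d}\bar w$ have algebraic coefficients. Hence $\partial_w$ and $\partial_{\bar w}$ preserve algebraic functions, and the first claim follows from the form of the metric.

In $S^3$ we have
\[
f^{-1}{\rm d}f=\Psi(\lambda_2)^{-1}\left({\cal A}(\lambda_2)-{\cal A}(\lambda_1)\right)\Psi(\lambda_2).
\]
Thus the conjugates by $\Psi(\lambda_2)$ of the two off-diagonal elementary matrices are algebraic. They determine $\Psi(\lambda_2)\in{\rm SL}_2\bc$ up to sign, and $\Psi(\lambda_1)=\Psi(\lambda_2)f^{-1}$. In $\br^3$, argue in the same way with ${\rm d}f=\Psi^{-1}(\partial_\vartheta{\cal A})\Psi$ and $\partial_\vartheta\Psi=\Psi f$.
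\end{proof}

\section{Algebraic surfaces with a continuous symmetry}

In this section we determine which CMC surfaces in $S^3$ that are tangent to a nonzero Killing field are algebraic. They are not assumed to be closed. We treat the generic case here, and leave three limiting cases to section~\ref{sec:lim}.

\subsection{An elliptic model for the profile curve}\label{sec:model}

Any one-parameter group of isometries of $S^3$ is conjugate to
\begin{equation}\label{action}
(z_1,z_2)\mapsto(e^{ipt}z_1,e^{iqt}z_2),\qquad p\ge q\ge0,\quad p>0.
\end{equation}
Write $z_1=\sqrt s\,e^{i\phi_1}$ and $z_2=\sqrt{1-s}\,e^{i\phi_2}$. The orbits are labelled by $s$ and $\phi=q\phi_1-p\phi_2$, and the Killing field has squared length
\[
N(s)=p^2s+q^2(1-s).
\]
An invariant surface is given by a profile curve in the $(s,\phi)$-plane, as in~\cite{HsiLaw}. The metric of $S^3$ is $\frac{{\rm d}s^2}{4s(1-s)}+s\,{\rm d}\phi_1^2+(1-s)\,{\rm d}\phi_2^2$, so area minus $2H$ times volume reduces to the lagrangian
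\[
\sqrt{\frac{N\dot s^2}{4s(1-s)}+s(1-s)\dot\phi^2}\;-\;Hs\dot\phi .
\]
Parametrise the curve so that the square root equals $1$. Conservation of the momentum conjugate to $\phi$ (cf.~\cite{Ede}) gives
\begin{equation}\label{ode}
\dot\phi=\frac{\ell(s)}{s(1-s)},\qquad N(s)\,\dot s^2=4Q(s),
\end{equation}
where, for some constant $C$,
\[
\ell(s)=Hs+C,\qquad Q(s)=s(1-s)-\ell(s)^2.
\]
Conversely, since the problem is invariant under reparametrisation, an analytic solution of (\ref{ode}) with $s$ nonconstant gives a surface of mean curvature $H$. Translations of $\phi$, and the change $(\phi,\ell)\mapsto(-\phi,-\ell)$, are induced by isometries.

Some cases are immediate. If $s$ is constant, the surface lies in a product torus. Suppose from now on that $s$ is not constant.

If $q/p$ is irrational, a polynomial vanishing on the surface vanishes on an interval of product tori, hence on $S^3$. So we may take $p,q$ to be coprime integers. If $p=q$, the surface lies in the preimage of a circle under the Hopf map, which is congruent to a product torus. If $\ell\equiv0$, then $\phi$ is constant, and we obtain $\tau_{p,q}$, or a great sphere when $q=0$. If $q=C=0$, we obtain a round sphere.

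In all remaining cases $p>q$. The quadratic $Q$ is positive somewhere in $]0,1[$, and $Q(0),Q(1)\le0$. So it has two roots $0\le s_1<s_2\le1$, between which $s$ varies. The root of $N$ is
\[
s_3=-\frac{q^2}{p^2-q^2}<s_1 .
\]
Therefore
\[
E:\qquad y^2=N(s)Q(s)
\]
is a smooth elliptic curve, and by (\ref{ode}) the form $2i\,{\rm d}\phi$ continues to the meromorphic differential
\begin{equation}\label{Omega}
\Omega=\frac{i\,\ell N\,{\rm d}s}{s(1-s)\,y}
=\left(\frac{\ell(0)}{s}+\frac{\ell(1)}{1-s}\right)\frac{iN\,{\rm d}s}{y}
\end{equation}
on $E$. Note that $y^2=-q^2\ell(0)^2$ at $s=0$ and $y^2=-p^2\ell(1)^2$ at $s=1$. Hence $\Omega$ has simple poles with residues $\pm q$ over $s=0$ if $q\ell(0)\neq0$, simple poles with residues $\pm p$ over $s=1$ if $\ell(1)\ne0$, and no other poles.

\begin{lemma}\label{lem:periods}
The surface is algebraic if and only if all periods of $\Omega$ lie in $2\pi i\,\bq$.
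\end{lemma}
\begin{proof}
The functions $s$ and
\[
e^{2i\phi}=\frac{(z_1^{\,q}\bar z_2^{\,p})^2}{s^q(1-s)^p}
\]
are rational and algebraically independent on $S^3$. If the periods lie in $2\pi i\,\bq$, then $\exp(n\int\Omega)$ is meromorphic on $E$ for some integer $n>0$. So $s$ and $e^{2i\phi}$ satisfy a polynomial relation on the surface, which is therefore algebraic.

Conversely, suppose that the surface is algebraic. The function $z_1/\bar z_1$ varies along the orbits, on which $s$ and $e^{2i\phi}$ are constant. It is therefore transcendental over the field they generate on the surface. As the total transcendence degree is two, $e^{2i\phi}$ must be an algebraic function of $s$. Thus $\exp\int\Omega$ has finitely many branches, which is the condition on the periods.
\end{proof}

\subsection{Reciprocity on $E$}

Lemma~\ref{lem:periods} asks for some power of the line bundle defined by the residues of $\Omega$ to be trivial, and for a trivialising section to have a multiple of $\Omega$ as logarithmic differential. We now make this explicit, assuming $q\ge1$.

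We use the standard notation~\cite{ByrFri} for jacobian functions of modulus $\kappa$, with quarter-periods $K$ and $iK'$. The curve $E$ is uniformised by
\[
s=s_3+(s_1-s_3)\sn^2v,\qquad \kappa^2=\frac{s_1-s_3}{s_2-s_3},\qquad v\in\bc/(2K\bz+2iK'\bz).
\]
Define $a,b\in\;]0,K]$ by
\begin{equation}\label{ab}
\sn^2a=\frac{-s_3}{s_1-s_3},\qquad \sn^2b=\frac{s_2-s_3}{1-s_3}.
\end{equation}
Then $s=0$ at $v=\pm a$, and $s=1$ at $v=\pm b+iK'$. We have $a=K$ exactly when $\ell(0)=0$, and $b=K$ exactly when $\ell(1)=0$. Since $-s_3/(1-s_3)=q^2/p^2$, these parameters are constrained by
\begin{equation}\label{constraint}
\kappa\,\sn a\,\sn b=\frac qp .
\end{equation}

Introduce the differentials
\[
\Omega_0=\frac{2\cn a\,\dn a}{\sn a}\,\frac{\sn^2v\;{\rm d}v}{\sn^2v-\sn^2a},\qquad
\Omega_1=\frac{2\kappa^2\sn b\,\cn b\,\dn b\,\sn^2v\;{\rm d}v}{1-\kappa^2\sn^2b\,\sn^2v}.
\]
For $a,b<K$, they have residues $\pm1$ at $\pm a$ and at $\pm b+iK'$, respectively. As $y^2<0$ on $]s_3,s_1[$, we may choose the sign of $y$ so that $i\,{\rm d}s/y$ is a positive multiple of ${\rm d}v$. The two terms in (\ref{Omega}) are then positive multiples of $\ell(0)\Omega_0$ and $\ell(1)\Omega_1$. Comparing residues, we find
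\begin{equation}\label{split}
\Omega=\epsilon_0\,q\,\Omega_0+\epsilon_1\,p\,\Omega_1,\qquad \epsilon_j={\rm sgn}\,\ell(j).
\end{equation}

Take the fundamental rectangle $|\re v|\le K$, $-K'/2\le\im v\le3K'/2$. Let $\ca$ be its lower side, oriented to the right, and $\cb$ its right side, oriented upwards. The cycle $\cb$ corresponds to one full oscillation of $s$ between $s_1$ and $s_2$.

To compute the $\ca$-periods, move the contour to $\im v=-K'$ for $\Omega_0$, and to $\im v=0$ for $\Omega_1$. No poles are crossed. Using $\sn(v-iK')=1/(\kappa\sn v)$ and (\ref{constraint}), we obtain
\begin{equation}\label{aperiod}
\oint_{\ca}\Omega=\frac{4Kq}{\sn a}\left(\epsilon_0F(a)+\epsilon_1G(b)\right),
\end{equation}
where
\begin{equation}\label{FG}
\begin{aligned}
F(a)&=\frac1K\int_0^K\frac{\cn a\,\dn a\;{\rm d}v}{1-\kappa^2\sn^2a\,\sn^2v}=\sn a\,Z(a)+\cn a\,\dn a,\\
G(b)&=\frac1K\int_0^K\frac{\kappa\cn b\,\dn b\,\sn^2v\;{\rm d}v}{1-\kappa^2\sn^2b\,\sn^2v}=\frac{Z(b)}{\kappa\sn b}.
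\end{aligned}
\end{equation}
The closed forms follow from Jacobi's formula for the complete integral of the third kind, $Z$ being his zeta function. The integrals show that $F>G>0$ on $]0,K[$, and that both functions vanish at $K$.

The period (\ref{aperiod}) is real, so on an algebraic surface it must be zero. Since $\ell\not\equiv0$, this forces $\ell(0)$ and $\ell(1)$ to be nonzero and of opposite signs. After an isometry we may assume
\begin{equation}\label{signs}
\ell(0)<0<\ell(1),
\end{equation}
and the period then vanishes if and only if
\begin{equation}\label{balance}
F(a)=G(b).
\end{equation}

The other period is now supplied by the reciprocity law for ${\rm d}v$ and $\Omega=p\,\Omega_1-q\,\Omega_0$. This is the residue theorem for $v\,\Omega$ on the fundamental rectangle (cf.~\cite{GriHar}):
\[
2K\oint_{\cb}\Omega-2iK'\oint_{\ca}\Omega=2\pi i\sum_{v}v\,{\rm Res}_v\,\Omega=4\pi i\,(pb-qa).
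\]
When (\ref{balance}) holds, it gives
\begin{equation}\label{defr}
\oint_{\cb}\Omega=2\pi i\,r,\qquad\mbox{where}\quad r=\frac{pb-qa}{K}.
\end{equation}
Geometrically, $\phi$ changes by $\pm\pi r$ during each oscillation of $s$. As the residues of $\Omega$ are integers, Lemma~\ref{lem:periods} yields the following criterion.

\begin{proposition}\label{prop:crit}
Let $p>q\ge1$ be coprime, $s$ nonconstant and $\ell\not\equiv0$. The surface is algebraic if and only if $\ell(0)\ell(1)<0$, equation (\ref{balance}) holds, and $r$ is rational.
\end{proposition}

\subsection{Parametrisation by the angle}

Fix coprime $p>q\ge1$. Every solution $(\kappa,a,b)$ of (\ref{constraint}) with $0<\kappa<1$ and $0<a,b<K$ comes from exactly one function $\ell$ satisfying (\ref{signs}). Indeed, (\ref{ab}) and (\ref{constraint}) give numbers $0<s_1<s_2<1$. The zero of $\ell$ must lie between them, since $Q$ is positive there. So $\ell$ is the affine function with
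\[
\ell(s_1)=-\sqrt{s_1(1-s_1)},\qquad \ell(s_2)=\sqrt{s_2(1-s_2)} .
\]
Writing $s_j=\sin^2\rho_j$ with $0<\rho_j<\pi/2$, we find that its slope is
\begin{equation}\label{H}
H=\cot(\rho_2-\rho_1)>0.
\end{equation}

\begin{lemma}\label{lem:curve}
For each $\kappa\in\;]q/p,1[$, equations (\ref{constraint}) and (\ref{balance}) have exactly one solution with $0<a,b<K$. It depends continuously on $\kappa$ and has $b<a$. There is no such solution for $\kappa\le q/p$.
\end{lemma}
\begin{proof}
The last claim is clear from (\ref{constraint}). For $0\le x<1$ and $0\le t\le1$,
\[
\frac{\partial}{\partial x}\log\frac{\sqrt{(1-x)(1-\kappa^2x)}}{1-\kappa^2xt}
\le-\frac{1}{2(1-x)}+\frac{\kappa^2}{2(1-\kappa^2x)}<0 .
\]
By (\ref{FG}), $F$ and $G$ are therefore strictly decreasing on $]0,K]$.

For $\kappa>q/p$, the constraint (\ref{constraint}) defines $b$ as a strictly decreasing function of $a$ on an interval $[a_*,K]$, with $b(a_*)=K$. So $F(a)-G(b(a))$ decreases strictly, from a positive value to a negative one. It has a unique zero, which is continuous in $\kappa$. Finally, $a\le b$ would give $F(a)\ge F(b)>G(b)$.
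\end{proof}

\begin{lemma}\label{lem:mono}
The map $(H,C)\mapsto\left(\oint_{\ca}\Omega,\oint_{\cb}\Omega\right)$ is locally biholomorphic near each solution in Lemma~\ref{lem:curve}. Consequently, $r$ is a strictly monotone function of $\kappa$.
\end{lemma}
\begin{proof}
After a small deformation of the cycles, the periods are integrals over fixed contours in the $s$-plane. Since $\partial_\ell(\ell Q^{-1/2})=s(1-s)Q^{-3/2}$, we have
\[
(c_1\partial_C+c_2\partial_H)\,\Omega=\frac{i(c_1+c_2s)N\,{\rm d}s}{Q\,y}.
\]
This differential has at most double poles, without residues, at the two branch points $s_1$ and $s_2$. It has no other poles, and it vanishes to second order at $v=0$. If both of its periods vanish, its primitive is an elliptic function of degree at most two that takes a value three times at $v=0$. The primitive is then constant, so $c_1=c_2=0$. This proves the first claim.

The map $\kappa\mapsto(H,C)$ is continuous and injective, and along it the periods are $(0,2\pi ir)$. Hence $r$ is a continuous, locally injective function on an interval.
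\end{proof}

We shall check in sections~\ref{sec:lawlim} and~\ref{sec:large} that
\begin{equation}\label{limits}
(r,H)\to(p-q,0)\quad\mbox{as }\kappa\to q/p,\qquad
(r,H)\to(0,\infty)\quad\mbox{as }\kappa\to1,
\end{equation}
and in section~\ref{sec:rot} that the case $q=0$ contributes nothing new. This gives our main result.

\begin{theorem}\label{th:main}
Let $p>q\ge1$ be coprime integers and $0<r<p-q$. Then equations (\ref{constraint}), (\ref{balance}) and $pb-qa=rK$ have exactly one solution with $0<\kappa<1$ and $0<a,b<K$. It defines a surface $M_{p,q,r}\subset S^3$ of constant mean curvature $H>0$, and the following hold.
\begin{enumerate}
\item[(a)] If $r$ is rational, then $M_{p,q,r}$ is an algebraic immersed torus.
\item[(b)] These tori are pairwise noncongruent, and none is a product torus. For fixed $p$ and $q$, their mean curvatures are dense in $]0,\infty[$.
\item[(c)] Every algebraic CMC surface in $S^3$ that is tangent to a nonzero Killing field is congruent to a part of a round sphere, of a product torus, of some $\tau_{p,q}$, or of one of the tori in (a).
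\end{enumerate}
\end{theorem}
\begin{proof}
Existence and uniqueness follow from Lemmas~\ref{lem:curve} and~\ref{lem:mono} and from (\ref{limits}).

The profile curve is regular and stays in the region $0<s<1$. There the circle (\ref{action}) acts freely, and its orbit space has coordinates $s$ and $\phi\bmod2\pi$. For rational $r$ the curve closes up, so the surface is an immersed torus. It is algebraic by Proposition~\ref{prop:crit}. This proves (a).

For (b), let $\Gamma\subset{\rm SO}(4)$ be the identity component of the symmetry group of the torus. The circle (\ref{action}) lies in a unique maximal torus of ${\rm SO}(4)$, and the surface is not invariant under it because $s$ is not constant. So $\Gamma$ has rank one. It cannot be ${\rm SO}(3)$ or ${\rm SU}(2)$, whose circles have weights $(1,0)$ and $(1,1)$. Thus $\Gamma$ is the circle itself, and the surface is not a product torus. Moreover, the surface determines $p$, $q$ and the range $[s_1,s_2]$ of $s$, hence $\kappa$ and $r$. Density holds because $H$ is continuous in $r$ and, by (\ref{limits}), takes all positive values.

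Part (c) follows from the cases listed in section~\ref{sec:model}, Proposition~\ref{prop:crit} and section~\ref{sec:rot}.
\end{proof}

\section{Limiting cases}\label{sec:lim}

We now examine the two ends of the family in Lemma~\ref{lem:curve}, and the case $q=0$.

\subsection{Lawson's surfaces}\label{sec:lawlim}

As $\kappa\to q/p$, the constraint (\ref{constraint}) forces $\sn a\to1$ and $\sn b\to1$. Hence $a/K$ and $b/K$ tend to $1$, and $r\to p-q$. By (\ref{ab}) we have $s_1\to0$ and $s_2\to1$, so $H\to0$ by (\ref{H}). The function $\ell$ tends to zero, which is its value for $\tau_{p,q}$.

When $H=0$, the function $\ell$ is constant and cannot change sign. So the $\tau_{p,q}$ are the only algebraic members of the family of invariant minimal tori of Hsiang and Lawson~\cite{HsiLaw}.

\subsection{Large mean curvature}\label{sec:large}

Let $\kappa\to1$. Then $K\to\infty$, while $\sn\to\tanh$ and $\dn\to{\rm sech}$ uniformly on compact sets. Since $b<a$, the constraint gives
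\[
\sn^2b<\frac{q}{p\kappa}<\sn b .
\]
So $b$ stays in a compact subset of $]0,\infty[$, and $b/K\to0$.

Recall that
\[
Z(x)=\int_0^x\dn^2v\,{\rm d}v-\frac xK\int_0^K\dn^2v\,{\rm d}v,
\]
and that the complete integral here tends to $1$. It follows that $Z(b)-\tanh b\to0$, so $G(b)\to1$. For fixed $0<\varepsilon<1$, we also have $\sn(\varepsilon K)\to1$ and $\int_0^{\varepsilon K}\dn^2v\,{\rm d}v\to1$, so $F(\varepsilon K)\to1-\varepsilon$. As $F$ is decreasing and $F(a)=G(b)\to1$, eventually $a<\varepsilon K$. Thus $a/K\to0$, and $r\to0$.

Finally, $s_2-s_1=(1-\kappa^2)(s_2-s_3)\to0$, and $H\to\infty$ by (\ref{H}). This completes the proof of (\ref{limits}).

\subsection{Surfaces of revolution}\label{sec:rot}

Let $p=1$, $q=0$ and $C\neq0$. Then $s_3=0<s_1$, and
\[
\Omega=\frac{i\,\ell\,{\rm d}s}{(1-s)\,y},\qquad y^2=sQ .
\]
On $]0,s_1[$ we have $Q<0$, so $\ell$ does not vanish there and $i/y$ is real. The period of $\Omega$ around $[0,s_1]$ is therefore real and nonzero. By Lemma~\ref{lem:periods}, the surface is not algebraic.

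We include this elementary case for completeness and make no claim of novelty for it. Andrews and Li~\cite{AndLi} proved that every embedded CMC torus in $S^3$ is a surface of revolution. Hence the tori in Theorem~\ref{th:main} all have self-intersections, and the product tori are the only embedded algebraic ones.

\section{Tori of spectral genus two}\label{sec:two}

For tori without a continuous symmetry, we work on the spectral curve of section~\ref{sec:spec}. Algebraicity again forces the real parts of certain periods to vanish. This time there are two differentials to consider, and their conditions turn out to be incompatible.

\begin{theorem}\label{th:two}
No CMC torus of spectral genus two in $S^3$ or $\br^3$ is algebraic. Consequently, the image of an algebraic CMC torus in $S^3$ of spectral genus at most two is congruent to a product torus, to some $\tau_{p,q}$, or to some $M_{p,q,r}$ with $r$ rational.
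\end{theorem}

The second statement follows from the first and Theorem~\ref{th:main}. For the rest of this section, suppose for a contradiction that $f$ is an algebraic torus with $g=2$.

\subsection{Period conditions on $\Sigma$}

For a point $(\lambda_0,y_0)$ of $\Sigma$ with $\lambda_0=e^{i\vartheta_0}$, consider the differential of the third kind
\begin{equation}\label{eta}
\eta=\frac{y_0}{\lambda_0}\,\frac{\lambda\,{\rm d}\lambda}{(\lambda-\lambda_0)\,y}.
\end{equation}
Let $\eta_1$ be $\eta$ with $\lambda_0=\lambda_1$. In the case of $S^3$, let $\eta_2$ be $\eta$ with $\lambda_0=\lambda_2$. In the case of $\br^3$, let $\eta_2$ be $\partial\eta/\partial\vartheta_0$ at $\lambda_0=\lambda_1$.

\begin{lemma}\label{lem:imag}
All periods of $\eta_1$ and $\eta_2$ on the normalisation of $\Sigma$, including those around poles, have zero real part.
\end{lemma}
\begin{proof}
Put $\theta(\lambda)=e^u{\rm d}w-\lambda e^{-u}{\rm d}\bar w$. The first row of ${\rm d}\xi=[{\cal A},\xi]$ reads
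\begin{align}
{\rm d}\alpha&=\lambda^{-1}(e^u\gamma-e^{-u}\beta)\,{\rm d}w+(e^u\beta-e^{-u}\gamma)\,{\rm d}\bar w,\label{dalpha}\\
{\rm d}\beta&=(u_{\bar w}{\rm d}\bar w-u_w{\rm d}w)\,\beta-2\alpha\,\theta(\lambda).\label{dbeta}
\end{align}
Denote coefficients of powers of $\lambda$ by subscripts, and compare them in these equations and in $P=\lambda\alpha^2+\beta\gamma$. We find constants with $c_0^2=P_0$ and $c_2^2=P_4$ such that
\[
\beta_0=c_0e^u,\qquad\beta_2=c_2e^{-u},\qquad\alpha=-c_0u_w-c_2u_{\bar w}\lambda,
\]
\[
e^u\gamma_1-e^{-u}\beta_1=-c_0u_{ww},\qquad c_0(e^u\gamma_1+e^{-u}\beta_1)=P_1-c_0^2u_w^2 .
\]
By Lemma~\ref{lem:alg}, the coefficients of $\beta$ are algebraic. Hence so are its two roots $\mu_1,\mu_2\in\bc^*$. The points $x_j=(\mu_j,y_j)$ with $y_j=\mu_j\alpha(\mu_j)$ lie on $\Sigma$.

The function $\alpha(\mu_j)$ does not vanish identically. Otherwise $\mu_j$ would be a root of $P$, hence constant, and (\ref{dalpha}) would give $\gamma(\mu_j)=0$. Then $\xi$ would vanish at $\lambda=\mu_j$, which is excluded.

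Differentiating $\beta(\mu_j)=0$ and using (\ref{dbeta}) gives $\beta'(\mu_j)\,{\rm d}\mu_j=2\alpha(\mu_j)\theta(\mu_j)$, where the prime denotes $\partial_\lambda$. So at a general point the roots are distinct, and
\begin{equation}\label{dubrovin}
\frac{\mu_j\,{\rm d}\mu_j}{y_j}=\frac{2\theta(\mu_j)}{\beta'(\mu_j)} .
\end{equation}
In particular ${\rm d}\mu_1\wedge{\rm d}\mu_2\ne0$. Extend all germs holomorphically to a neighbourhood of this point in $\bc^2$. Then $\mu_1,\mu_2$ are local coordinates, and every algebraic function on the surface is algebraic over $\bc(\mu_1,\mu_2)$.

The eigenvalues of $\xi(\lambda_0)$ are $\pm y_0/\lambda_0$. Choose corresponding eigenvectors $e_\pm$ at $w=0$, depending analytically on $\vartheta_0$. Then $\psi_\pm=\Psi(\lambda_0)e_\pm$ are eigenvectors for all $w$, and their components satisfy
\[
\beta(\lambda_0)\,\psi_\pm^2=\left(\pm y_0-\lambda_0\alpha(\lambda_0)\right)\psi_\pm^1 .
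\]
Since $\beta(\lambda_0)\not\equiv0$, neither $\psi^1_+$ nor $\psi^1_-$ vanishes identically. Let $\chi=\psi^1_+/\psi^1_-$. The first row of ${\rm d}\psi_\pm={\cal A}\psi_\pm$, a partial fraction expansion and (\ref{dubrovin}) give in turn
\[
{\rm d}\log\chi=\frac{2y_0}{\lambda_0}\,\frac{\theta(\lambda_0)}{\beta(\lambda_0)}
=\frac{2y_0}{\lambda_0}\sum_{j=1}^2\frac{\theta(\mu_j)}{\beta'(\mu_j)(\lambda_0-\mu_j)}
=-x_1^*\eta-x_2^*\eta .
\]

By Lemma~\ref{lem:alg}, $\chi$ is algebraic when $\lambda_0=\lambda_1$, and also when $\lambda_0=\lambda_2$ in the case of $S^3$. Fixing a general value of $\mu_2$, we see that $\exp\int\eta$ is then an algebraic function on $\Sigma$. So the periods lie in $2\pi i\,\bq$. In the case of $\br^3$, the function $\partial_{\vartheta_0}\log\chi$ is algebraic at $\lambda_0=\lambda_1$. Thus $\int\eta_2$ is algebraic, and the periods of $\eta_2$ vanish.
\end{proof}

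We can dispose of singular curves at once. The roots of $P$ avoid the unit circle and are symmetric under reflection in it. So if $\Sigma$ is singular, then $P=c(\lambda-\delta)^2(1-\bar\delta\lambda)^2$ with $0<|\delta|<1$. The residue of $\eta$ at a point over $\delta$ is
\[
\pm\frac{\sigma-|\delta|\,\bar\sigma}{1-|\delta|^2},\qquad\sigma=\sqrt{\delta/\lambda_0}.
\]
Its imaginary part is a nonzero multiple of $\sin\frac12(\vartheta_0-\arg\delta)$. This can vanish neither at two distinct values of $\lambda_0$ nor to second order at one. Either way Lemma~\ref{lem:imag} is contradicted, so $\Sigma$ is smooth.

\subsection{Level curves of the real parts}

The remaining step was suggested by the use of the logarithmic Gauss map in the study of amoebas of real curves~\cite{Mik}, but we need no results from that theory.

Let $\Sigma_+$ be the part of $\Sigma$ over the closed unit disc, and $O$ the point over $\lambda=0$. By Lemma~\ref{lem:imag}, the functions
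\[
h_j=\re\int_O\eta_j,\qquad j=1,2,
\]
are single-valued on $\Sigma_+$ away from the poles, which all lie on the boundary. We shall count the preimages of a point under $h=(h_1,h_2)$ in two ways.

The disc contains three branch points. So $\partial\Sigma_+$ is a single circle, parametrised by $\lambda=e^{i\vartheta}$ and $y=e^{3i\vartheta/2}\varrho(\vartheta)$, where $\vartheta\in\br/4\pi\bz$ and $\varrho>0$. On this circle, (\ref{eta}) becomes
\begin{equation}\label{bdry}
\eta=\frac{\varrho(\vartheta_0)}{\varrho(\vartheta)}\,\frac{{\rm d}\vartheta}{2\sin\frac12(\vartheta-\vartheta_0)} .
\end{equation}
In both ambient spaces, (\ref{eta}) shows that $m=\eta_2/\eta_1$ is a nonconstant M\"obius function of $\lambda$. By (\ref{bdry}), it maps the unit circle to the extended real line. Hence $\im m\neq0$ in the open disc. The only zero of $\eta_1$ on $\Sigma_+$ is a double zero at $O$. Therefore
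\begin{equation}\label{jac}
{\rm d}h_1\wedge{\rm d}h_2=-(\im m)\,\re\eta_1\wedge\im\eta_1\neq0
\end{equation}
at all interior points other than $O$.

Let $c\ne0$ be a real number that is not the value of $h_1$ at a pole of $\eta_2$. The two poles of $\eta_1$ cut $\partial\Sigma_+$ into two arcs. By (\ref{bdry}), $h_1$ maps each arc diffeomorphically onto $\br$. So the level set $h_1=c$ in $\Sigma_+$ is a compact one-manifold with exactly two boundary points. By (\ref{jac}), $h_2$ has no critical point on its interior. The level set thus has no closed component, so it is a single arc, on which $h_2$ is injective. We conclude that $h$ takes each value $(c,c')$ at most once.

On the other hand, in a suitable holomorphic coordinate $t$ centred at $O$,
\[
h=\left(\re t^3,\ \re\left(m(0)\,t^3\right)\right)+O(|t|^4).
\]
Since $m(0)$ is not real, $h$ has local degree $\pm3$ at $O$. By (\ref{jac}), every nonzero value close to the origin is then taken at least three times. This contradiction proves Theorem~\ref{th:two}.

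For $g\ge3$, the polynomial $\beta$ has more roots than the surface has dimensions. They cannot be varied independently, and the proof of Lemma~\ref{lem:imag} no longer applies. We leave that case open.

\section{Equations for rational angle}

To finish, we describe the equations of the tori in Theorem~\ref{th:main}. We then verify one of them directly, as an independent check on the calculation of periods.

\subsection{The general form}

Let $r$ have denominator $n$, and normalise $\phi$ to vanish at a point where $s=s_1$. Then $e^{2in\phi}$ is meromorphic on $E$, and $y\mapsto-y$ takes it to its inverse. So $\cos2n\phi$ is a rational function of $s$. It is finite at infinity, and its only poles are of order $nq$ at $s=0$ and of order $np$ at $s=1$. It follows that $M_{p,q,r}$ satisfies an equation
\[
\re\left((z_1^{\,q}\bar z_2^{\,p})^{2n}\right)=R(|z_1|^2),
\]
where $R$ is a real polynomial of degree at most $n(p+q)$.

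\subsection{An octic torus}

Take $p=3$ and $q=1$, and use the variable $x=N(s)=8s+1$. Set
\[
x_-=\tfrac94(\sqrt6-2),\quad x_0=\tfrac95(4\sqrt6-9),\quad x_*=\tfrac9{10}(4+\sqrt6),\quad x_+=36-12\sqrt6,
\]
so that $1<x_-<x_0<x_*<x_+<9$. Also set
\[
H^2=\frac{3+8\sqrt6}{45},\qquad c=\frac{64H^2}{1+H^2}=12\sqrt6-8 .
\]
The polynomials $T=(x-1)(9-x)^3=4096\,s(1-s)^3$ and $A=x^3(x_+-x)$ satisfy
\begin{align*}
T-A&=c\,(x-x_-)(x-x_*)^2,\\
AT'-TA'&=c\,x^2(9-x)^2(x-x_*)(x-x_0),
\end{align*}
and expansion also gives
\[
(x-1)(9-x)-H^2(x-x_0)^2=(1+H^2)(x-x_-)(x_+-x).
\]

Equation (\ref{octic}) says that $\cos^2\phi=A/T$. By the first two identities, an analytic branch of this relation over $]x_-,x_+[$ satisfies
\[
{\rm d}\phi=\pm\frac{(AT'-TA')\,{\rm d}x}{2T\sqrt{A(T-A)}}
=\pm\frac{\sqrt{c\,x}\,(x-x_0)\,{\rm d}x}{2(x-1)(9-x)\sqrt{(x-x_-)(x_+-x)}} .
\]
By the third identity, this is exactly the equation obtained from (\ref{ode}) with $\ell=H(x-x_0)/8$. So the surface has constant mean curvature $H$.

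As $x$ runs from $x_-$ to $x_+$, the function $\cos^2\phi$ starts at $1$ and first vanishes at $x_+$. Thus $\phi$ changes by $\pm\pi/2$ in half an oscillation, and $r=1$. This identifies the torus lying on the octic (\ref{octic}) as $M_{3,1,1}$.

\begin{small}
\begin{thebibliography}{99}

\bibitem{AndLi} B.~Andrews and H.~Li: Embedded constant mean curvature tori in the three-sphere. \emph{J. Differential Geom.} \textbf{99} (2015) 169--189.

\bibitem{BarCar} J.~L.~M.~Barbosa and M.~P.~do Carmo: On regular algebraic surfaces of $\br^3$ with constant mean curvature. arXiv:1403.7029.

\bibitem{Bob} A.~I.~Bobenko: All constant mean curvature tori in $\br^3$, $S^3$, $H^3$ in terms of theta-functions. \emph{Math. Ann.} \textbf{290} (1991) 209--245.

\bibitem{ByrFri} P.~F.~Byrd and M.~D.~Friedman: \emph{Handbook of Elliptic Integrals for Engineers and Scientists}. Springer, 1971.

\bibitem{Ede} N.~Edelen: A conservation approach to helicoidal surfaces of constant mean curvature in $\br^3$, $S^3$ and $H^3$. arXiv:1110.1068.

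\bibitem{ErcSin} N.~Ercolani and A.~Sinha: Monopoles and Baker functions. \emph{Commun. Math. Phys.} \textbf{125} (1989) 385--416.

\bibitem{GriHar} P.~Griffiths and J.~Harris: \emph{Principles of Algebraic Geometry}. Wiley, 1978.

\bibitem{HKS} L.~Hauswirth, M.~Kilian and M.~U.~Schmidt: Mean-convex Alexandrov embedded constant mean curvature tori in the 3-sphere. arXiv:1309.4278.

\bibitem{HelHel} L.~Heller and S.~Heller: Non-algebraicity of the Lawson surfaces $\xi_{k,l}$. arXiv:2610.16853.

\bibitem{Hit} N.~J.~Hitchin: Harmonic maps from a 2-torus to the 3-sphere. \emph{J. Differential Geom.} \textbf{31} (1990) 627--710.

\bibitem{Hsi} W.-Y.~Hsiang: Remarks on closed minimal submanifolds in the standard Riemannian $m$-sphere. \emph{J. Differential Geom.} \textbf{1} (1967) 257--267.

\bibitem{HsiLaw} W.-Y.~Hsiang and H.~B.~Lawson: Minimal submanifolds of low cohomogeneity. \emph{J. Differential Geom.} \textbf{5} (1971) 1--38.

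\bibitem{KSS} M.~Kilian, M.~U.~Schmidt and N.~Schmitt: Flows of constant mean curvature tori in the 3-sphere: the equivariant case. arXiv:1011.2875.

\bibitem{Law} H.~B.~Lawson: Complete minimal surfaces in $S^3$. \emph{Ann. of Math.} \textbf{92} (1970) 335--374.

\bibitem{Mik} G.~Mikhalkin: Real algebraic curves, the moment map and amoebas. \emph{Ann. of Math.} \textbf{151} (2000) 309--326.

\bibitem{NorRom} P.~Norbury and N.~M.~Rom\~ao: Spectral curves and the mass of hyperbolic monopoles. arXiv:math-ph/0512083.

\bibitem{Per3} O.~Perdomo: Characterization of order 3 algebraic immersed minimal surfaces of $S^3$. \emph{Geom. Dedicata} \textbf{129} (2007) 23--34.

\bibitem{PerCMC} O.~Perdomo: Algebraic constant mean curvature surfaces in Euclidean space. arXiv:1002.0174.

\bibitem{PinSte} U.~Pinkall and I.~Sterling: On the classification of constant mean curvature tori. \emph{Ann. of Math.} \textbf{130} (1989) 407--451.

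\bibitem{Wan} J.~S.~Wang: Degree 3 algebraic minimal surfaces in the 3-sphere. arXiv:1108.4463.

\bibitem{Wen} H.~C.~Wente: Counterexample to a conjecture of H.~Hopf. \emph{Pacific J. Math.} \textbf{121} (1986) 193--243.

\end{thebibliography}
\end{small}

\end{document}
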